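# Formation probabilities of many intervals in finite critical Ising chains: a lattice proof of the Casimir formulas and their extension to rotated bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that any number of macroscopic intervals of a finite critical transverse field Ising chain are fully polarized, each along its own direction in the $xz$ plane. The chain is periodic, or open with free or fixed ends. The asymptotic formula is proved on the lattice, with all constants, and its universal part is a finite sum of products of powers. For one interval in an open chain and two intervals in a periodic chain, it proves the conformal field theory (CFT) predictions of Rajabpour, which we also integrate in closed form for any CFT. For more intervals it gives the exact many-body Casimir energy of aligned needles in a strip or on a cylinder. This energy is pairwise additive in the $\sigma^z$ basis. Any fixed tilt away from the $z$ axis produces a fixed boundary condition, and such needles have explicit many-body interactions.

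## 1. Introduction

The formation probability is the probability of finding a prescribed spin configuration in part of a quantum chain. Its best known instance is the emptiness formation probability, where all the spins of an interval point the same way [1]. For one interval of the infinite XY chain in the $\sigma^z$ basis, it is a Toeplitz determinant with Fisher–Hartwig asymptotics [2,3]. Stéphan explained the critical exponent by viewing the interval as a slit with a conformal boundary condition [4]. Later work treated other patterns [5], configurations of the whole chain [6], and finite-size amplitudes in rotated bases [7].

The slit picture ties these probabilities to the critical Casimir interaction of needles [8–10]. In [11], Rajabpour used it to predict the formation probability of one interval in an open chain and of two intervals in a periodic chain. His method maps the system to an annulus, so it allows only two boundaries. It leaves the geometric part of the answer as an integral, and the predictions were tested numerically in the $\sigma^z$ basis. A lattice derivation and the dependence on the basis were posed as open problems.

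Two other results are close to this problem. For the classical Ising model in multiply connected domains, ratios of partition functions that differ by the signs of fixed boundaries have conformal limits [12]. These ratios do not give the dependence of the partition function itself on the positions of the needles. For the infinite chain, Ares, Esteve and Falceto conjectured a product formula for Toeplitz minors on several intervals [13], of the type we find when all measured spins are up.

In this work we prove an asymptotic formula for any number of intervals, any directions in the $xz$ plane, and periodic, free or fixed boundary conditions. We start from the correspondence between Pauli expectation values and Vandermonde determinants, known for absolute values from [14]. Keeping track of the signs lets us sum the Pauli expansion into a bounded number of determinants, even for tilted spins. We then localize each determinant at the ends of the intervals, in the spirit of Basor and Helton [15]. The form of the answer was suggested by the bosonic description of Ising defect lines [16]. Similar Coulomb gas sums occur for Rényi entropies [17].

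Section 2 gives the closed CFT formula for two needles and states the lattice theorem. Sections 3 and 4 apply them to open and periodic systems. Section 5 proves the theorem, with three calculations placed in the appendices, and section 6 concludes.

## 2. Formation probabilities and the Casimir energy of aligned needles

We use the coordinate
$$
\xi(x)=e^{2\pi i x/L}\quad\text{(periodic)},\qquad \xi(x)=-\cos\frac{\pi x}{L}\quad\text{(open)},\tag{2.1}
$$
and write $\xi_r=\xi(x_r)$ and $\xi_{rt}=|\xi_r-\xi_t|$. The second map sends the strip to the plane cut along the real half-lines $|\xi|\ge1$. The two walls thus become one more needle, which passes through infinity and is aligned with the others.

### 2.1 Two needles in any CFT

This subsection is a field theory derivation. It serves for comparison and is not used in the proof.

Take needles $[\xi_1,\xi_2]$ and $[\xi_3,\xi_4]$ on the real line, with boundary conditions $A$ and $B$. The map $\tilde w$ with $\tilde w'\propto\prod_r(\xi-\xi_r)^{-1/2}$ sends their complement to a cylinder of circumference $2\pi$ and length
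$$
h=\pi\frac{K(1-\zeta)}{K(\zeta)},\qquad \zeta=\frac{\xi_{12}\,\xi_{34}}{\xi_{13}\,\xi_{24}},
$$
where $K$ is the complete elliptic integral as a function of its parameter. The stress tensor is $\tilde w'^2\langle T\rangle_{\rm cyl}+\frac c{12}\{\tilde w,\xi\}$, with
$$
\{\tilde w,\xi\}=\frac38\sum_r\frac1{(\xi-\xi_r)^2}-\frac14\sum_{r<t}\frac1{(\xi-\xi_r)(\xi-\xi_t)} .
$$
As for $\mathbb Z_2$ twist fields [18], $\partial_{\xi_r}\ln Z$ is twice the residue of the stress tensor at $\xi_r$. Let $Z_{AB}(h)$ be the cylinder partition function. We have $\langle T\rangle_{\rm cyl}=-\frac12\partial_h\ln Z_{AB}$, and Rauch's variational formula gives $\partial_{\xi_r}h=-\operatorname{Res}_{\xi_r}\tilde w'^2$. Integrating, we find $Z\propto Z_{AB}(h)\prod_{r<t}\xi_{rt}^{-c/24}$.

Divide by the one-needle factors $(\xi_{12}\xi_{34})^{-c/8}$, and normalize $Z_{AB}\simeq e^{ch/12}$ at large $h$. The Casimir energy $\mathcal R$ is then
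$$
e^{-\mathcal R(\zeta)}=\Big(\frac{\zeta}{16}\Big)^{c/12}(1-\zeta)^{-c/24}\,Z_{AB}(h).\tag{2.2}
$$
The double poles show that each tip contributes a factor $|\xi'(x_r)|^{c/16}$ under the maps (2.1).

### 2.2 Any number of needles in the Ising chain

Consider the ground state of
$$
H=-\sum_j\sigma^x_j\sigma^x_{j+1}-\sum_{j=1}^L\sigma^z_j .
$$
The chain is periodic, open with free ends, or open with fixed ends. In the last case we add $-\sigma^x_1-\sigma^x_L$ to $H$.

Let $I_a=\{x_{2a-1}+1,\dots,x_{2a}\}$, $a=1,\dots,n$, be disjoint intervals of lengths $s_a$, ordered from left to right. For angles $\theta_a\in(-\pi,\pi]$, the formation probability is
$$
p=\Big\langle\prod_{a=1}^n\prod_{j\in I_a}\frac{1+\cos\theta_a\,\sigma_j^z+\sin\theta_a\,\sigma_j^x}{2}\Big\rangle .\tag{2.3}
$$
We call an interval *up* if $\theta=0$, *down* if $\theta=\pi$, and *tilted* otherwise. Each interval gets two labels $(\nu_a,\tau_a)$, and the walls of an open chain get labels $(\nu_0,\tau_0)$:

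| | up, or free walls | down | tilted | fixed walls |
|---|---|---|---|---|
| $\nu$ | $-1$ | $1$ | $1$ | $1$ |
| $\tau$ | $0$ | $0$ | $\operatorname{sgn}\sin\theta$ | $1$ |

**The universal part.** Assign signs $\epsilon_0,\dots,\epsilon_n$ to the gaps, where gap $a$ follows $I_a$ and gap $0$ precedes $I_1$. We always take $\epsilon_0=1$, and we take $\epsilon_n=1$ unless the ends are fixed. Place charges
$$
q_{2a-1}=\nu_a\epsilon_{a-1},\qquad q_{2a}=-\nu_a\epsilon_a
$$
at $\xi_{2a-1}$ and $\xi_{2a}$. In an open chain, add $q_0=-\nu_0$ at $\xi_0=-1$ and $q_{2n+1}=\nu_0\epsilon_n$ at $\xi_{2n+1}=1$. Define
$$
\mathcal Z=\sum_\epsilon w(\epsilon)\,\mathcal Z_\epsilon,\qquad
w(\epsilon)=\prod_{a:\ \epsilon_a\ne\epsilon_{a-1}}\tau_a,\qquad
\mathcal Z_\epsilon=\mathcal N\prod_{r=1}^{2n}|\xi'(x_r)|^{1/32}\prod_{r<t}\xi_{rt}^{\,q_rq_t/16}.\tag{2.4}
$$
The last product includes the wall charges. Here $\mathcal N=1$ for the periodic chain and $\mathcal N=2^{1/16}$ for the open chains.

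**The lattice constants.** On $[-\pi,\pi]$ define
$$
b(k)=\cos\frac k4\ \ \text{(up)},\qquad
b(k)=\frac1{4\cos\frac k4}\ \ \text{(down)},\qquad
b(k)=\cos\frac k4+\cos\theta\cos\frac{3k}4\ \ \text{(tilted)} .
$$
The last function equals $\cos\frac k4\,(1-\cos\theta+2\cos\theta\cos\frac k2)$, so all three are strictly positive. They are even and smooth on $[-\pi,\pi]$, so the Fourier coefficients $b_m$ and $(\ln b)_m$ are $O(m^{-2})$. Put
$$
g(\theta)=e^{(\ln b)_0},\qquad E(\theta)=\exp\sum_{m\ge1}m\,(\ln b)_m^2 .
$$
In particular $g(0)=\frac12e^{2\mathrm{Cat}/\pi}$ and $g(\pi)=\frac12e^{-2\mathrm{Cat}/\pi}$, where $\mathrm{Cat}$ is Catalan's constant. With $G$ the Barnes function, let
$$
\begin{aligned}
C(0)&=G(\tfrac54)G(\tfrac34)E(0),\qquad C(\pi)=2^{1/4}e^{-\mathrm{Cat}/\pi}\,C(0),\\
C(\theta)&=\frac{|\sin\theta|\;G(\tfrac54)^2E(\theta)}{2\,[\pi\, b(\pi)\,g(\theta)^3]^{1/4}}\qquad\text{(tilted)}.
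\end{aligned}\tag{2.5}
$$

**Theorem.** *Fix $n$, the angles $\theta_a$ and $\delta>0$. Suppose that all intervals and gaps have length at least $\delta L$. Then, uniformly in the positions as $L\to\infty$,*
$$
p=(1+o(1))\;\mathcal Z\;\prod_{a=1}^nC(\theta_a)\,g(\theta_a)^{s_a}.\tag{2.6}
$$

The universal factor $\mathcal Z$ depends on a tilt only through the sign of $\sin\theta$.

## 3. One interval in an open system

Let the interval have length $s$ and lie at distance $l$ from the left wall. Then (2.6) becomes
$$
p\simeq C(\theta)\,g(\theta)^s\,d^{-1/16}\,(1-\zeta)^{-\nu_0\nu_1/16}\,\big(1+\tau_0\tau_1\zeta^{1/8}\big),\tag{3.1}
$$
where
$$
d=\frac{2L}{\pi}\,\frac{\sin\frac{\pi s}{2L}\,\sin\frac{\pi(2l+s)}{2L}}{\sqrt{\sin\frac{\pi l}{L}\,\sin\frac{\pi(l+s)}{L}}},\qquad
1-\zeta=\frac{\tan^2\frac{\pi l}{2L}}{\tan^2\frac{\pi(l+s)}{2L}} .
$$

For a general CFT, section 2.1 gives the universal part of $-\ln p$ as $\frac c8\ln d+\mathcal R(\zeta)$. For a centred interval, this makes the geometric free energy of [11] equal to $\frac c{24}\ln\sin\frac{\pi s}L-\frac{ch}{12}$ up to a constant. Its derivative in $s$ is the expression left unintegrated there.

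To compare with (3.1), we use the normalized Ising partition functions [19], with theta functions of nome $e^{-h}$:
$$
Z_{\rm free,free}=\sqrt{\Theta_3/\eta},\qquad Z_{\rm free,+}=\sqrt{\Theta_4/\eta},\qquad Z_{+\pm}=\sqrt{\Theta_3/\eta}\pm\sqrt{\Theta_2/\eta}.
$$
We have $\zeta=\Theta_2^4/\Theta_3^4$, $1-\zeta=\Theta_4^4/\Theta_3^4$ and $2\eta^3=\Theta_2\Theta_3\Theta_4$. Hence $\sqrt{\Theta_3/\eta}=2^{1/6}[\zeta(1-\zeta)]^{-1/24}$, and (2.2) at $c=\frac12$ reads
$$
e^{-\mathcal R(\zeta)}=(1-\zeta)^{-\nu\nu'/16}\big(1+\tau\tau'\zeta^{1/8}\big).\tag{3.2}
$$
This is exactly the factor in (3.1), so the theorem proves the CFT prediction. It also identifies the boundary conditions. An up interval is a free needle, a tilted interval is a fixed needle of sign $\tau$, and a down interval is an equal mixture of the two fixed needles.

As an example, suppose that an interval between fixed walls is found to be ferromagnetic in the $\sigma^x$ basis. It is then aligned with the walls with limiting probability $(1+\zeta^{1/8})/2$.

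## 4. Disjoint intervals in a periodic system

A single interval has $p_a\simeq C(\theta_a)g(\theta_a)^{s_a}\big(\frac L\pi\sin\frac{\pi s_a}L\big)^{-1/16}$. The Casimir energy $\mathcal R_p$ is the scaling limit of $-\ln(p/\prod_ap_a)$, from which all lattice constants cancel. We write $\zeta_{ab}$ for the cross ratio of the intervals $a$ and $b$.

### 4.1 Two intervals

For two intervals at distance $l$, the theorem gives (3.2) with
$$
\zeta=\frac{\sin\frac{\pi s_1}L\,\sin\frac{\pi s_2}L}{\sin\frac{\pi(l+s_1)}L\,\sin\frac{\pi(l+s_2)}L}.
$$
This proves the second prediction of [11] and extends it to tilted spins. For small $\zeta$, two tilted intervals interact as $-\tau_1\tau_2\zeta^{1/8}$ and all other pairs as $-\nu_1\nu_2\zeta/16$. As $l/L\to0$, the energy behaves as $\frac{\nu_1\nu_2}{16}\ln(l/L)$. The exception is a pair with $\tau_1\tau_2=-1$, for which it behaves as $-\frac{15}{16}\ln(l/L)$.

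### 4.2 At most one tilted interval

In this case only one term of (2.4) survives, and
$$
\mathcal R_p=\frac1{16}\sum_{a<b}\nu_a\nu_b\ln(1-\zeta_{ab}).
$$
Thus up and down intervals have no many-body Casimir interaction, whatever their number.

### 4.3 Three tilted intervals

Now four terms survive:
$$
e^{-\mathcal R_p}=\prod_{a<b}(1-\zeta_{ab})^{-1/16}\Big[1+\tau_1\tau_2\Big(\zeta_{12}\,\frac{\xi_{25}\,\xi_{36}}{\xi_{26}\,\xi_{35}}\Big)^{1/8}+\text{two cyclic terms}\Big].
$$
The cyclic terms follow from $a\to a+1$ modulo $3$ and $r\to r+2$ modulo $6$. The bracket differs from $\prod_{a<b}(1+\tau_a\tau_b\zeta_{ab}^{1/8})$, and their ratio gives the exact three-body interaction.

## 5. Transverse field Ising chain: proof of the theorem

In the periodic chain we place the origin in the middle of a gap. All bounds below depend only on $n$, $\delta$ and the angles.

### 5.1 Pauli strings as Vandermonde determinants

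Define anticommuting operators at the points $j\pm\frac14$ by
$$
\psi(j-\tfrac14)=\Big(\prod_{i<j}\sigma^z_i\Big)\sigma^x_j,\qquad \psi(j+\tfrac14)=\psi(j-\tfrac14)\,\sigma^z_j .
$$
Then $\sigma^z_j=\psi(j-\frac14)\psi(j+\frac14)$ and $\sigma^x_j\sigma^x_{j+1}=\psi(j+\frac14)\psi(j+\frac34)$. For fixed ends we add spins $0$ and $L+1$ with no transverse field. The Hamiltonian is then a uniform open fermion chain on the points $\frac14,\dots,L+\frac34$.

Let $Y_0=\{j+\frac14\}$, with $1\le j\le L$, or $0\le j\le L$ for fixed ends. We introduce a function space $\mathcal V$ of dimension $|Y_0|$.

- For the periodic chain, $\mathcal V$ is spanned by $e^{iky}$ with $k=\frac{2\pi}L(m-\frac{L+1}2)$, $1\le m\le L$.
- For the open chains, $\mathcal V$ is spanned by $\sin mu$ with $1\le m\le W-\frac12$ and $u=\pi(y-w_0)/W$. Here $(w_0,W)=(\frac14,L+\frac12)$ for free ends and $(-\frac14,L+\frac32)$ for fixed ends.

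In every case, all frequencies in $y$ lie in $(-\pi,\pi)$. Let $\delta_y$ denote evaluation at $y$. For a list of $|Y_0|$ linear functionals on $\mathcal V$, let $\Psi$ be their determinant, normalized to $1$ on $(\delta_y)_{y\in Y_0}$. For increasing points $Y=(y_j)$ of the chain, the evaluations give
$$
\Psi(Y)\propto\prod_{i<j}\sin\frac{\pi(y_j-y_i)}L\quad\text{or}\quad
\Psi(Y)\propto\prod_j\sin u_j\prod_{i<j}(\cos u_i-\cos u_j),\tag{5.1}
$$
so $\Psi(Y)>0$.

Let $O$ be a product of $\sigma^z$'s and an even number of $\sigma^x$'s, all on distinct sites. Pair the $\sigma^x$'s from left to right, and call the bonds between the members of a pair a *string*. The relations above give $O=\prod_{y\in S}\psi(y)$ for some set $S$, in increasing order and with no sign. Indeed, a $\sigma^z_j$ inside a string just removes the two adjacent factors at $j\pm\frac14$. Half of the points of $S$ lie in $Y_0$.

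**Lemma 1.** $\langle O\rangle=\Psi(Y_0\,\triangle\,S)$, *where $\triangle$ is the symmetric difference.*

*Proof.* The only non-zero contractions of distinct points are those between $y\notin Y_0$ and $y'\in Y_0$. They are [4,20]
$$
\langle\psi(y)\psi(y')\rangle=\frac1{L\sin\frac{\pi(y'-y)}L}\quad\text{or}\quad
\frac1{2W}\Big[\frac1{\sin\frac{u'-u}2}\pm\frac1{\sin\frac{u'+u}2}\Big],\tag{5.2}
$$
with the upper sign for free ends and the lower sign for fixed ends.

Multiplied by $\sin\pi(y'-y)$, the right side becomes a Dirichlet kernel in $y$. It is the element of $\mathcal V$ that equals $1$ at $y'$ and $0$ on the rest of $Y_0$. At our points, $\sin\pi(y'-y)$ is a row sign times a column sign. Computing $\Psi$ in this basis and using Wick's theorem gives $|\langle O\rangle|=\Psi(Y_0\triangle S)$.

For the sign, each kernel (5.2) has the form $\alpha(y)\alpha(y')/(t(y')-t(y))$, with positive weights $\alpha$ and an increasing function $t$. We may take $t=-\cot\frac{\pi(y-1/2)}L$ or $t=-\cos u$. By Cauchy's formula, the Wick Pfaffian is
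$$
\prod_{y\in S}\alpha(y)\prod_{y<y'\in S}\big(t(y')-t(y)\big)^{\pm1},
$$
with exponent $+1$ for points on the same sublattice. This is positive. ∎

For fixed ends, the lemma shows that the conserved operator $\sigma^x_0\sigma^x_{L+1}$ equals $+1$ in the ground states. We choose $\sigma^x_0=\sigma^x_{L+1}=1$ and multiply every product with an odd number of $\sigma^x$'s by $\sigma^x_{L+1}$. In the other two chains, such products have zero expectation by symmetry.

### 5.2 Summation of the Pauli expansion

Expand (2.3), and set $\epsilon_a=-1$ when a string covers gap $a$. The number of $\sigma^x$'s in $I_a$ is odd exactly when $\epsilon_a\ne\epsilon_{a-1}$. Therefore $p=\sum_\epsilon w(\epsilon)p_\epsilon$, where $p_\epsilon$ collects the terms with given $\epsilon$ and has $|\sin\theta_a|$ in place of $\sin\theta_a$. We fix an $\epsilon$ with $w(\epsilon)\ne0$ and show that $p_\epsilon$ is a single determinant.

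Define
$$
U_j=\delta_{j+1/4}+\cos\theta\,\delta_{j-1/4},\qquad V_j=\delta_{j-1/4}+\cos\theta\,\delta_{j+1/4}.
$$
By Lemma 1, a measured site contributes the following to $\Psi$, apart from its factor $\frac12$:

- $U_j$ outside a string, and $V_j$ inside a string;
- no functional, with weight $|\sin\theta|$, where a string starts;
- $\delta_{j-1/4}\wedge\delta_{j+1/4}$, with weight $|\sin\theta|$, where a string ends.

For a tilted interval we use the identity
$$
V_j\wedge U_j=\sin^2\theta\ \delta_{j-1/4}\wedge\delta_{j+1/4}.
$$
It lets us attach the functionals to bonds instead of sites. The bond $(j,j+1)$ carries $V_{j+1}$ if it lies on a string and $U_j$ if it does not. This rule gives weight $1$ to the start of a string and $\sin^2\theta$ to its end. The number of starts minus the number of ends in $I_a$ is $(q_{2a-1}+q_{2a})/2$, so the correct weights are restored by one overall factor. The inner bonds can now be summed independently, and each gives $U_j+V_{j+1}$.

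Let $B(y)=\sum_{m\in\mathbb Z}b_m\delta_{y+m}$. For $|k|<\pi$, this functional takes the value $b(k)e^{iky}$ on the plane wave of frequency $k$. Checking on plane waves, we obtain
$$
p_\epsilon=\Psi(\varphi_1,\varphi_2,\dots)\prod_{a\ \rm tilted}\tfrac12|\sin\theta_a|^{(q_{2a-1}+q_{2a})/2},\tag{5.3}
$$
with the following rows $\varphi_i$, ordered from left to right. We attach a *node* to each row. In the first three lines, $\epsilon$ is the sign of the gap or of the adjacent gaps.

| location | row | node |
|---|---|---|
| site $j$ of a gap | $\delta_{j+\epsilon/4}$ | $j+\epsilon/4$ |
| site $j$ of an up interval | $B(j)$ | $j$ |
| site $j$ of a down interval | $B(j+\frac\epsilon2)-B(j-\frac\epsilon2)$ | $j+\epsilon/2$ |
| inner bond of a tilted interval | $\frac12(U_j+V_{j+1})=B(j+\frac12)$ | $j+\frac12$ |
| its first site, only if $\epsilon_{a-1}=-1$ | $V_j$ | $j-\frac14$ |
| its last site, only if $\epsilon_a=1$ | $U_j$ | $j+\frac14$ |

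Fixed ends add the row $\delta_{1/4}$, and also $\delta_{L+3/4}$ if $\epsilon_n=-1$, with nodes at those points.

The nodes $Y=(y_j)$ have unit spacing, except for one spacing $1+\gamma_r$ at each endpoint $x_r$, where $\gamma_r=q_r/4$. Let $\Lambda_j\in\mathcal V$ be their Lagrange basis, defined by $\Lambda_j(y_i)=\delta_{ij}$. Then
$$
\Psi(\varphi_1,\varphi_2,\dots)=\Psi(Y)\det M,\qquad M_{ij}=\varphi_i(\Lambda_j).\tag{5.4}
$$

### 5.3 Separation of the geometry from the endpoints

The factor $\Psi(Y)$ carries the universal part. Appendix A proves the following.

**Lemma 2.** $\displaystyle\Psi(Y)=(1+o(1))\,\mathcal Z_\epsilon\prod_{r=1}^{2n}\pi^{-\gamma_r/2}\,G(1+\gamma_r)$.

To treat $\det M$ we use *local coordinates* at each endpoint. After a translation, and a reflection at a right end, the nodes of the rows containing $B$ sit at $j=1,2,\dots$. The nodes on the other side sit at $j-\gamma$ with $j\le0$. Put
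$$
A(y)=\frac1{\Gamma(1-y)\Gamma(y+\gamma)},\qquad \lambda_j(y)=\frac{A(y)}{A'(y_j)(y-y_j)} .
$$
Appendix B proves the next estimates.

**Lemma 3.**

(i) *The sum $\sum_j\Lambda_j(y)^2$ is bounded uniformly in $L$ and $y\in\mathbb R$.*

(ii) *Fix $y$ in the local coordinates of $x_r$. Then $\Lambda_j(y)\to\lambda_j(y)$ for a fixed node near $x_r$, and $\Lambda_j(y)\to0$ for a fixed node near another endpoint.*

(iii) *Sums of $\Lambda_j(y)$ over consecutive nodes of a down interval are uniformly bounded. For $y$ as in (ii), the sum over the whole interval tends to $\sum_{j\ge1}\lambda_j(y)$ if $x_r$ is one of its ends, and to $0$ otherwise.*

In each down interval, we take cumulative sums of the rows, starting from the end with $q=1$. The rows become $B(j)-B(0)$ in the local coordinates of that end, and $\det M$ is unchanged.

Let $J_a$ index the rows of $I_a$ that contain $B$. Let $\mathbb T$ be the block diagonal matrix equal to the Toeplitz matrix $(b_{i-j})$ on each $J_a$ and to the identity elsewhere. Since $b>0$, the norm $\|\mathbb T^{-1}\|$ is bounded. The strong Szegő theorem [21] gives
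$$
\det\mathbb T\simeq\prod_aE(\theta_a)\,g(\theta_a)^{|J_a|},\tag{5.5}
$$
where $|J_a|=s_a-1$ for a tilted interval and $|J_a|=s_a$ otherwise.

We have $M=\mathbb T+\sum_\mu \mathbf c_\mu \mathbf r_\mu^{T}$, where each term belongs to one endpoint. There are three kinds of terms.

1. Every endpoint has one term for each $m\ge0$, coming from the part of $B$ outside $J_a$. In local coordinates, $\mathbf c_m=(b_{j+m})_{j\in J_a}$ and $\mathbf r_m=(\Lambda_j(-m))_j$. Note that $\|\mathbf c_m\|=O((1+m)^{-3/2})$.
2. A tilted end with $q=-1$ has one more term, from the $\cos\theta$ part of its row $U$ or $V$. Here $\mathbf c$ is $\cos\theta$ times a coordinate vector, and $\mathbf r=(\Lambda_j(y))_j$ at a fixed local point $y$.
3. A down end with $q=1$ has one more term, with $\mathbf c=-\mathbf 1_{J_a}$ and $\mathbf r=(\sum_mb_m\Lambda_j(m))_j$.

Hence
$$
\frac{\det M}{\det\mathbb T}=\det\big(\delta_{\mu\mu'}+\mathbf r_\mu\cdot\mathbb T^{-1}\mathbf c_{\mu'}\big).\tag{5.6}
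$$

We now take the limit of each entry. For a column of kind 1 or 2, the vector $\mathbb T^{-1}\mathbf c_{\mu'}$ converges in $\ell^2$ in local coordinates, because the inverses of finite sections of a positive definite Toeplitz operator converge strongly. By Lemma 3(i), the entry is $O(\|\mathbf c_{\mu'}\|)$. By Lemma 3(ii) it converges, and its limit is zero unless $\mu$ and $\mu'$ belong to the same endpoint.

For a column of kind 3 we use
$$
b(0)\,\mathbb T^{-1}\mathbf 1_{J_a}=\mathbf 1_{J_a}+\mathbb T^{-1}\sum\mathbf c_m,
$$
where the sum runs over the terms of kind 1 at both ends of $I_a$. By Lemma 3(iii), these entries are also bounded and convergent. Their limits vanish unless $\mu$ belongs to an end of $I_a$.

The entries in column $\mu'$ are therefore bounded by numbers $v_{\mu'}$, independent of $L$, with $v=\sum v_{\mu'}<\infty$. By Hadamard's inequality, the principal minors of order $m$ contribute at most $m^{m/2}v^m/m!$ to (5.6). Dominated convergence lets us pass to the limit. The limiting matrix is block triangular with respect to the endpoints, so
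$$
\frac{\det M}{\det\mathbb T}\longrightarrow\prod_{r=1}^{2n}D_r .\tag{5.7}
$$
Each $D_r$ depends only on $q_r$ and on the angle of its interval, since left and right ends look the same in local coordinates.

### 5.4 The endpoint constants

Appendix C shows that an endpoint with only terms of kind 1 has
$$
D=\big(b(\pi)/g\big)^{-\gamma/2}.\tag{5.8}
$$
It also shows that a term of kind 3 multiplies this value by $2^{1/4}e^{-\mathrm{Cat}/\pi}$. The two ends of an up or down interval have opposite $\gamma$. With Lemma 2 and (5.5), this gives $C(0)$ and $C(\pi)$.

A tilted interval contributes $g^{s}$ times one factor for each end. For $q=\pm1$, this factor is
$$
\kappa_\pm(\theta)=\Big(\frac E{2g}\Big)^{1/2}|\sin\theta|^{\pm1/2}\,\pi^{\mp1/8}\,G(1\pm\tfrac14)\,D_\pm .
$$
Formula (5.8) applies to $D_+$, so $\kappa_+>0$ and $\kappa_+^2=C(\theta)$. We claim that $\kappa_-=\kappa_+$.

At $\theta=\pi/2$ the term of kind 2 vanishes, so (5.8) also gives $D_-$. In this case $b(\pi)/g=\sqrt2\,e^{-2\mathrm{Cat}/\pi}$. The reflection formula for the Barnes function [22] gives
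$$
G(\tfrac54)/G(\tfrac34)=2^{1/8}\pi^{1/4}e^{-\mathrm{Cat}/2\pi},
$$
and therefore $\kappa_-(\frac\pi2)=\kappa_+(\frac\pi2)$.

For general $\theta$, take a periodic chain with two intervals of angles $\theta$ and $\pi/2$. Consider the part of (2.3) that is odd in $\sigma^x$ on both intervals. It does not depend on which gap contains the origin. Moving the origin to the other gap reverses all four charges and leaves $\mathcal Z_\epsilon$ unchanged. Thus
$$
\kappa_+(\theta)^2\,\kappa_-(\tfrac\pi2)^2=\kappa_-(\theta)^2\,\kappa_+(\tfrac\pi2)^2,
$$
so $\kappa_-(\theta)=\pm\kappa_+(\theta)$. The probability of a single tilted interval in a periodic chain has the constant $\kappa_+\kappa_-$, which cannot be negative. This proves the claim.

We have now shown that, for each $\epsilon$ with $w(\epsilon)\neq0$,
$$
p_\epsilon=(1+o(1))\,\mathcal Z_\epsilon\prod_aC(\theta_a)g(\theta_a)^{s_a}.\tag{5.9}
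$$

### 5.5 Absence of cancellation

The weights $w(\epsilon)$ can be negative, so we must check that the terms of (2.4) do not cancel.

The charges lie on a circle, which for open chains is the real line closed at infinity. Remove the tilted intervals from it, and also the wall needle if the ends are fixed. On each remaining piece $P$, the gaps share one sign $\epsilon_P$.

The charges of $P$ are $-\epsilon_P$ times the jumps of a step function. This function is $1$ on the gaps of $P$, $2$ on its up intervals and free walls, and $0$ elsewhere. It is therefore a sum of indicator functions of arcs. Two arcs in different pieces $P$ and $P'$, with cross ratio $\zeta\in(0,1)$, contribute $(1-\zeta)^{-\epsilon_P\epsilon_{P'}/16}$. The factors within one piece do not depend on the signs. Hence
$$
\mathcal Z_\epsilon\propto\exp\sum_{P<P'}\mathcal J_{PP'}\,\epsilon_P\epsilon_{P'}\quad\text{with all }\mathcal J_{PP'}>0,\qquad
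w(\epsilon)=\prod_{a:\ \tau_a=-1}\epsilon_{a-1}\epsilon_a .
$$
So $\mathcal Z/\sum_\epsilon|w(\epsilon)|\mathcal Z_\epsilon$ is an even correlation function of a ferromagnet on a complete graph. Expanding the exponential shows that it is strictly positive. By compactness, it is bounded below on the allowed set of positions $x_r/L$. Summing (5.9) over $\epsilon$ proves the theorem. ∎

## 6. Conclusions

We proved the finite-size Casimir formulas of [11] for the critical Ising chain and extended them to any number of intervals polarized in the $xz$ plane. The proof also gives the decay rates and amplitudes, which CFT does not determine. Every tilted direction, including $\sigma^x$, acts as a fixed boundary condition.

The theorem gives no rate for the error term, and it does not cover a tilt that tends to zero with $L$. That limit should describe the crossover from a free to a fixed needle. Directions with a $\sigma^y$ component, and non-uniform patterns in rotated bases, are also outside its scope.

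## Appendix A. Asymptotics of the Vandermonde factor

**Periodic chain.** Take $N$ nodes $y_j=j+\beta_j$ on a circle of length $N$, where $\beta$ is piecewise constant with jumps $\gamma_r$ at the points $x_r$. Then $\sum\gamma_r=0$. Let $F(d)=\ln|\frac N\pi\sin\frac{\pi d}N|$, with $F(0)=0$. By (5.1),
$$
\ln\Psi=\frac12\sum_{i\ne j}\big[F(d+\Delta)-F(d)\big],\qquad d=j-i,\quad\Delta=\beta_j-\beta_i .
$$
Write the bracket as
$$
\Delta F'(d)+\tfrac12\Delta^2\big[F(d+1)-2F(d)+F(d-1)\big]+R(d,\Delta).
$$
The first terms sum to zero, because $\sum_dF'(d)=0$. After summation by parts, the second terms give exactly $\sum_{r<t}\gamma_r\gamma_tF(x_r-x_t)$.

The remainder vanishes when $\Delta=0$ and is $O(|d|^{-3})$ for $|d|\le N/2$. Only $O(|d|)$ pairs at distance $d$ have $\Delta\ne0$. By dominated convergence, each jump contributes
$$
\lim_{m\to\infty}\Big\{\sum_{d=1}^m\Big[d\ln\Big(1+\frac\gamma d\Big)-\gamma\Big]+\frac{\gamma^2}2(\ln m-1)\Big\}
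=\ln G(1+\gamma)+\frac\gamma2(1-\ln2\pi),
$$
where we used the Weierstrass product of $G$. The terms linear in $\gamma$ cancel, so
$$
\Psi\simeq\prod_rG(1+\gamma_r)\prod_{r<t}e^{\gamma_r\gamma_tF(x_r-x_t)} .\tag{A.1}
$$
For $N=L$, this is Lemma 2.

We will also need a *cluster* of two adjacent spacings $\frac12$. The same argument treats it as one jump $\gamma=-1$, with some constant in place of $G(1+\gamma)$. To find the constant, move one node of the regular lattice to a distant half-integer position. This creates a jump $\gamma=1$ and a cluster, at distance $d$ say. The Dirichlet kernel gives $\Psi=e^{-F(d)}/\pi$. Since $G(2)=1$, the constant is $1/\pi$.

**Open chains.** Reflect the nodes by $u\to-u$. Add a node at $u=0$ for free ends, or at $u=\pi$ for fixed ends. This gives $N=2W$ nodes on a circle of length $N$, and they are equally spaced when $Y=Y_0$. From (5.1),
$$
\Psi(Y)^2=\Psi_{\rm circle}\prod_j\frac{f(u_j)}{f(u_j^0)},\qquad f(u)=\Big(\tan\frac u2\Big)^{\nu_0},\tag{A.2}
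$$
where the $u_j^0$ correspond to $Y_0$. Each jump $\gamma_r$ now occurs at both $x_r$ and $-x_r$. Shifts of $x_r$ and $W$ by $O(1)$ do not affect the asymptotics. With $\Omega=2W^2/\pi^2$, we have
$$
e^{F(x_r-x_t)+F(x_r+x_t)}\simeq\Omega\,\xi_{rt},\qquad e^{F(2x_r)}\simeq\Omega\,\xi'(x_r),\qquad \tan^2\frac{\pi x_r}{2L}=\frac{1+\xi_r}{1-\xi_r}.
$$

Suppose first that $\epsilon_n=1$. Then the nodes near both walls are undisplaced and $\sum_{r=1}^{2n}\gamma_r=0$. The logarithm of the product in (A.2) is a Riemann sum, and the product is asymptotic to $\prod_rf(\pi x_r/L)^{-\gamma_r}$. This supplies the interaction with the wall charges. The powers of $\Omega$ cancel, and Lemma 2 follows.

Suppose now that the ends are fixed and $\epsilon_n=-1$, so that $\sum_{r=1}^{2n}\gamma_r=\frac12$. The nodes near the right wall are displaced by $\frac12$, which has two effects.

- The circle has a cluster at $u=\pi$. It contributes $\pi^{-1}\prod_re^{-2\gamma_rF(W-x_r)}$.
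- The pole of $f$ gives Wallis' product $\prod_{t=1}^m t/(t-\frac12)\simeq\sqrt{\pi m}$. The product in (A.2) becomes $\sqrt{2W}\prod_rf(\pi x_r/L)^{-\gamma_r}$.

Since $e^{2F(W-x_r)}f(\pi x_r/L)\simeq\Omega\,(1-\xi_r^2)^{1/2}$, we get the wall charges $q_0=q_{2n+1}=-1$. The remaining constant in $\Psi^2$ is $\pi^{-1}\sqrt{2W}\,\Omega^{1/4-1/2}=2^{1/4}\pi^{-1/2}$. Its square root is $\mathcal N\,2^{1/16}\pi^{-1/4}$, as Lemma 2 requires.

## Appendix B. Estimates for the Lagrange basis

**Parts (i) and (ii) on a circle.** Let $Q_j(y)=\prod_{i\ne j}|2\sin\frac{\pi(y-y_i)}N|$, and let $y_m$ be the node nearest to $y$. We compare $Q_m(y)$ with the same product for the regular lattice through $y_m$, which is of order $N$. The logarithm of the ratio is
$$
\sum_{i\ne m}(\beta_i-\beta_m)F'(i-m)+O(1)=-\sum_r\gamma_rF(x_r-m)+O(1).
$$
With distances measured on the circle, it follows that
$$
Q_m(y)\asymp N\omega(y),\qquad\omega(y)=\prod_r\Big(\frac{1+|y-x_r|}N\Big)^{-\gamma_r}.
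$$
Therefore
$$
|\Lambda_j(y)|=\frac{Q_j(y)}{Q_j(y_j)}\lesssim\frac{\omega(y)}{\omega(y_j)\,(1+|y-y_j|)} .\tag{B.1}
$$

If $|y-y_j|\le\delta L/4$, all factors of $\omega(y)/\omega(y_j)$ but one are bounded. That one is at most $(1+|y-y_j|)^{1/4}$, so these nodes give a bounded sum of squares. For the other nodes we use $\omega(y)\lesssim N^{1/4}$ and $\sum_j\omega(y_j)^{-2}\lesssim N$. They contribute $O(N^{-1/2})$ to the sum of squares. This proves (i) and the second half of (ii).

For the first half of (ii), write $\Lambda_j(y)$ as a product of ratios of sines and pair the factors $i=j\pm d$. Each pair is $1+O(d^{-2})$, uniformly in $N$. The limit is thus the symmetric product $\prod_{i\ne j}(y-y_i)/(y_j-y_i)$. By Gauss' product for $\Gamma$, it equals $\lambda_j(y)$.

**Open chains.** By reflection and periodicity, we may assume $0\le u\le\pi$. For fixed ends, $\Lambda_j$ is the Lagrange function of the doubled circle multiplied by
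$$
\frac{2\sin\frac u2\,\cos\frac{u_j}2}{\sin\frac{u+u_j}2}.\tag{B.2}
$$
For free ends, replace $u,u_j$ by $\pi-u,\pi-u_j$. This factor lies in $[0,2]$, and it tends to $1$ when $y$ and $y_j$ are near the same endpoint.

If the circle has a cluster, the bound (B.1) gains a factor of order $(\cos\frac u2+\frac1N)/\cos\frac{u_j}2$. Its product with (B.2) is bounded, because $2\sin\frac{u+u_j}2\ge\sin u+\sin u_j$ and $\sin u_j\gtrsim1/N$. So (i) and (ii) hold in all cases.

**Part (iii).** Let the consecutive nodes $J$ span a segment $\Sigma$. Extend $\mathbf 1_\Sigma$ to the real line with the periodicity and reflection symmetry of $\mathcal V$. Convolve it with an even Schwartz function of integral $1$ whose Fourier transform is supported in $(-\pi,\pi)$.

The result $\chi$ lies in $\mathcal V$. On the chain it satisfies $|\chi-\mathbf 1_\Sigma|\lesssim(1+\operatorname{dist}(\cdot,\partial\Sigma))^{-2}$. Since $\chi=\sum_j\chi(y_j)\Lambda_j$,
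$$
\Big|\sum_{j\in J}\Lambda_j(y)\Big|\lesssim|\chi(y)|+\sum_j\frac{|\Lambda_j(y)|}{(1+\operatorname{dist}(y_j,\partial\Sigma))^2}.
$$
By (i), this is uniformly bounded.

Now let $J$ consist of the nodes of the interval that are farther than $R$ from both ends, and fix $y$ near an endpoint. By (i) and (ii), the upper limit of the right side as $L\to\infty$ is at most a constant times
$$
R^{-2}+\sum_j|\lambda_j(y)|\,(1+|j-R|)^{-2}.
$$
This tends to zero as $R\to\infty$, because $(\lambda_j(y))_j\in\ell^2$. The finitely many omitted nodes are covered by (ii), which proves (iii).

## Appendix C. Determinants at a single endpoint

We identify a sequence $(f_j)$ with $\sum f_jz^j$, where $z=e^{ik}$. Let $T(a)$ be the Toeplitz operator with symbol $a$ on $j\ge1$. If there are only terms of kind 1, then
$$
D=\det\Big(1+T(b)^{-1}\sum_{m\ge0}\mathbf c_m\mathbf r_m^T\Big),\qquad\mathbf r_m=(\lambda_j(-m))_{j\ge1}.
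$$
We replace $\lambda_j(-m)$ by $\rho^{j+m}\lambda_j(-m)$ with $\rho<1$, and let $\rho\to1$ at the end. The domination of section 5.3 justifies this limit. For a column of kind 3, it also uses Abel's theorem and the bounded partial sums of Lemma 3(iii).

Let $\phi=(1+\rho/z)^\gamma$. For an integer $i\ge1$, the ratio $\binom{\gamma}{i-y}/A(y)$ is a rational function of $y$. It vanishes at infinity and has simple poles at $1,\dots,i$. Its partial fraction expansion gives
$$
\binom\gamma{i-y}=\sum_{j=1}^i\binom\gamma{i-j}\lambda_j(y).
$$
Hence the rule $f_{-m}=\sum_{j\ge1}\rho^{j+m}\lambda_j(-m)f_j$ extends $T(\phi)z^i$ to the full sequence $\phi z^i$. This extension operator is therefore $\phi\,T(\phi)^{-1}$, and
$$
T(b)+\sum_m\mathbf c_m\mathbf r_m^T=T(b\phi)\,T(\phi)^{-1}.
$$

Factor $b=g\,b_-b_+$ with $\ln b_\pm=\sum_{m\ge1}(\ln b)_mz^{\pm m}$. Then
$$
D=\lim_{\rho\to1}\det\big(T(b_+)^{-1}T(\phi)\,T(b_+)T(\phi)^{-1}\big).
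$$
The Helton–Howe–Pincus formula [23] states that $\det(e^Xe^{X'}e^{-X}e^{-X'})=e^{\operatorname{tr}[X,X']}$ for bounded operators with trace class commutator. It gives
$$
\ln D=\lim_{\rho\to1}\sum_{m\ge1}m\,(\ln b)_m(\ln\phi)_{-m}=-\gamma\sum_{m\ge1}(-1)^m(\ln b)_m=-\frac\gamma2\ln\frac{b(\pi)}g ,
$$
which is (5.8).

Finally, consider a term of kind 3, for which $\gamma=\frac14$. All symbols here have absolutely summable Fourier coefficients, so the operators also act on bounded sequences. By the formula for a rank-one perturbation, this term multiplies the determinant by $1-\Phi_0$. Here $\Phi$ is the unique sequence that equals $1$ for all $j\ge1$ and is the product of $b\phi$ with a bounded sequence supported on $j\ge1$.

Put $a_-=\phi\,b_-$. This is a series in $1/z$ with constant term $1$, so
$$
\Phi=\frac{a_-(z)}{a_-(1)}\,(z+z^2+\cdots),\qquad 1-\Phi_0=\frac1{a_-(1)} .
$$
For the down symbol, $b(0)/g=\frac12e^{2\mathrm{Cat}/\pi}$. As $\rho\to1$, the factor therefore tends to
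$$
2^{-1/4}\big(b(0)/g\big)^{-1/2}=2^{1/4}e^{-\mathrm{Cat}/\pi}.
$$

## References

[1] V. E. Korepin, A. G. Izergin, F. H. L. Essler and D. B. Uglov, Phys. Lett. A 190 (1994) 182.

[2] F. Franchini and A. G. Abanov, J. Phys. A 38 (2005) 5069.

[3] P. Deift, A. Its and I. Krasovsky, Ann. of Math. 174 (2011) 1243.

[4] J.-M. Stéphan, J. Stat. Mech. (2014) P05010, arXiv:1303.5499.

[5] K. Najafi and M. A. Rajabpour, arXiv:1511.06401.

[6] F. Ares, M. A. Rajabpour and J. Viti, arXiv:2004.10606.

[7] B. Tarighi, R. Khasseh and M. A. Rajabpour, *Efficient representation of Gaussian fermionic pure states in non-computational bases*, Phys. Rev. A (2024).

[8] M. A. Rajabpour, EPL 112 (2015) 66001, arXiv:1512.01052.

[9] B. B. Machta, S. L. Veatch and J. P. Sethna, Phys. Rev. Lett. 109 (2012) 138101; G. Bimonte, T. Emig and M. Kardar, EPL 104 (2013) 21001.

[10] E. Eisenriegler and T. W. Burkhardt, arXiv:1602.04483.

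[11] M. A. Rajabpour, *Finite size corrections to scaling of the formation probabilities and the Casimir effect in the conformal field theories*, arXiv:1607.07016.

[12] D. Chelkak, C. Hongler and K. Izyurov, arXiv:2103.10263. See also B. Bayraktaroglu, K. Izyurov, T. Virtanen and C. Webb, arXiv:2312.02960.

[13] F. Ares, J. G. Esteve and F. Falceto, arXiv:1406.1668.

[14] E. A. Ramirez Trino and M. A. Rajabpour, arXiv:2509.10700; M. A. Rajabpour, arXiv:2609.27537.

[15] E. L. Basor and J. W. Helton, J. Operator Theory 3 (1980) 23.

[16] M. Oshikawa and I. Affleck, Nucl. Phys. B 495 (1997) 533.

[17] T. Grava, A. P. Kels and E. Tonni, arXiv:2104.06994.

[18] L. Dixon, D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B 282 (1987) 13.

[19] J. L. Cardy, Nucl. Phys. B 324 (1989) 581.

[20] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. 16 (1961) 407; P. Pfeuty, Ann. Phys. 57 (1970) 79.

[21] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer (2006).

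[22] V. S. Adamchik, *Contributions to the theory of the Barnes function*, arXiv:math/0308086.

[23] J. W. Helton and R. E. Howe, Lecture Notes in Math. 345 (1973) 141; T. Ehrhardt, Arch. Math. 80 (2003) 302.
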